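\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\bs}{\mathbf s}
\newcommand{\eps}{\epsilon}
\newcommand{\scl}{\mathrm{sc}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Local Limit Laws for Block Circulant Matrices]{Local Limit Laws for Symmetric Block Circulant Matrices of Every Block Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52 (primary), 60G55, 60F05 (secondary)}
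\keywords{block circulant matrices, local law, Poisson statistics, universality}

\begin{abstract}
Kolo\u{g}lu, Kopp and Miller proved that, for fixed $m$, the spectral measure of a random $N\times N$ symmetric $m$-block circulant matrix converges to the eigenvalue density of the $m\times m$ GUE. We show that this density describes the spectrum down to the scale of single eigenvalues, for every $m$ dividing $N$ and every entry distribution with finite moments, discrete ones included. We prove a local law valid for all intervals. It gives the rate $(Nm)^{-1/2}$ in Kolmogorov distance, which is sharp up to a factor $N^\eps$.

We then determine the local statistics, in the bulk and at the extremes of the spectrum. They are those of a doubled Poisson process whenever $N/m\to\infty$, however slowly. For fixed $N/m$ they are superpositions of independent sine or Airy processes. In particular the nonzero spacings are exponentially distributed when $N/m\to\infty$, as Kolo\u{g}lu, Kopp and Miller observed numerically.
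\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and Ensembles}

For Wigner matrices the semicircle law has been refined to the smallest possible scale. It counts the eigenvalues in any interval up to an error $N^\eps$ \cite{EYY,EKYY}, and the local statistics are universal in the bulk \cite{BEYY,LSY} and at the edge \cite{So,EYY}. Much less is known for patterned matrices, which have far fewer independent entries. We study a family that leads from circulant matrices to Wigner matrices.

\begin{defi}[Symmetric block circulant ensemble]
Let $N=mn$. A symmetric $m$-block circulant matrix is a matrix $A=(B_{v-u})_{u,v\in\Z/n\Z}$ whose blocks $B_k$ are real $m\times m$ matrices with $B_{-k}=B_k^T$. The entries not identified by these relations are independent, with a fixed common law of mean $0$, variance $1$ and finite moments of all orders.
\end{defi}

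We normalize the $m\times m$ GOE and GUE so that their off-diagonal entries have variance $1/m$. Let $\mu_m$ be the mean spectral measure of this GUE, with density $f_m$ and distribution function $F_m$. Let $\mu_\scl$ be the semicircle law on $[-2,2]$, with density $f_\scl$.

Kolo\u{g}lu, Kopp and Miller \cite[Theorem 1.4]{KKM} proved that the spectral measure of $A/\sqrt N$ converges to $\mu_m$ if $m$ is fixed, and to $\mu_\scl$ if $m\to\infty$. They gave no rate in $N$. Their simulations \cite[\S5.2]{KKM} suggested exponential nonzero spacings for fixed $m$ and new spacing laws for fixed $N/m$. They announced a treatment of spacings by representation theory, which to our knowledge has not appeared.

Van Peski \cite{VP} simplified and generalized their limit theorem, and related block ensembles are treated in \cite{Or,LLW,BBGH}. These results concern the global scale, as do the Kolmogorov bounds of Banna and C\'ebron \cite{BC} for circulants with a fixed number of Wigner blocks. The distance from $\mu_m$ to $\mu_\scl$ is a question about the GUE alone, and is $O(1/m)$ by \cite{GT}. On finer scales, the case $n=1$ is the Wigner case above, and for $m=1$ the largest eigenvalue has a Gumbel limit \cite{BS}. The closest work in method is that of Cook and Nguyen \cite{CN} on small values of random trigonometric polynomials. See also \cite{Ko} for the asymptotic independence of the local spectra of two correlated matrices.

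\subsection{Results}

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $A/\sqrt N$, let $\cN(I)$ be the number of them in $I$, and put
\[
\Delta=\sup_x\big|N^{-1}\cN((-\infty,x])-F_m(x)\big|,\qquad
\Xi_\tau=\sum_{i=1}^N\delta_{N(F_m(\lambda_i)-\tau)}\quad(0\le\tau\le1).
\]
Point processes converge in distribution for the vague topology, and $2\Pi$ denotes the process $\Pi$ with each point counted twice.

\begin{thm}[Local limit laws for the block circulant ensemble]\label{thm:main}
Let $m\mid N$ be arbitrary and $n=N/m$.
\begin{enumerate}
\item Let $\eps,D>0$ and $N\ge N_0$, where $N_0$ depends only on $\eps$, $D$ and the law of the entries. With probability at least $1-N^{-D}$, all intervals $I\subset\R$ satisfy
\begin{equation}\label{eq:local}
|\cN(I)-N\mu_m(I)|\le N^\eps\Big(1+\sqrt{\min\{n,\,N\mu_m(I)\}}\Big).
\end{equation}
In particular $\Delta\le 2N^\eps(Nm)^{-1/2}$ with this probability. Conversely, $\E\Delta\ge N^{-\eps}(Nm)^{-1/2}$.

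\item Suppose $n\to\infty$ at any rate, and fix $\tau\in[0,1]$. Then $\Xi_\tau\to2\Pi$, where $\Pi$ is a Poisson process of intensity $1/2$. It lives on $\R$ if $0<\tau<1$, on $[0,\infty)$ if $\tau=0$, and on $(-\infty,0]$ if $\tau=1$.

\item Suppose $n$ is fixed and $m\to\infty$. For fixed $0<\tau<1$,
\[
\Xi_\tau\ \to\ \sum_{i=1}^{\gcd(n,2)}S^{(1)}_i+2\sum_{i=1}^{\lfloor (n-1)/2\rfloor}S^{(2)}_i,
\]
where the $S_i^{(\beta)}$ are independent $\mathrm{Sine}_\beta$ processes of intensity $1/n$. The process $\sum_i\delta_{m^{2/3}(\lambda_i-2)}$ converges to the same sum formed from independent $\mathrm{Airy}_\beta$ processes.

\item Suppose $n\to\infty$. The empirical distribution of the spacings $N(F_m(\lambda_{i+1})-F_m(\lambda_i))$ converges weakly, in probability, to $\frac12\delta_0+\frac14e^{-s/2}\mathbf 1_{s>0}\,ds$.
\end{enumerate}
\end{thm}

Part (1) contains the convergence statements of \cite[Theorem 1.4]{KKM} for the circulant ensemble, with almost sure convergence for every entry law. It shows that $\mu_m$ is accurate on every interval expected to hold $N^{\eps}$ eigenvalues. Parts (2) and (3) show that the statistics are doubled Poisson if and only if $N/m\to\infty$. The case $\tau=1$ says in particular that $\frac N2(1-F_m(\lambda_N))$ is asymptotically a standard exponential variable. We do not remove the factors $N^\eps$, and we do not treat block Toeplitz matrices.

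As noted in \cite[\S5.1]{KKM}, the Fourier transform splits $A$ into $m\times m$ Wigner matrices. For Gaussian entries these are essentially independent. For other entries they are only essentially uncorrelated, and we must resolve their joint spectrum on the scale $1/N$, which is $n$ times finer than the level spacing of any one of them. We use two tools.

The first is a Green function comparison in the tradition of \cite{TV,EYY,BY}, based on the cumulant expansion \cite{KKP}. It works on the scale $1/m$ with only two matching moments. We control third cumulants by a sign symmetry, which is a form of the gain from unmatched indices used in \cite{HK,SX}. Parseval's identity then gives square-root cancellation among the blocks.

The second tool handles the scales below $1/m$. When $n$ is at least a small power of $N$, we show that typical blocks are jointly, up to a negligible error, shifted by independent Gaussian multiples of the identity. This rests on a differencing argument adapted from \cite{CN}. For smaller $n$ we use the theorem of Landon, Sosoe and Yau \cite{LSY} instead.

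In \S\ref{sec:prelim} we collect preliminary estimates, and in \S\ref{sec:comp} we develop the two tools. Part (1) is proved in \S\ref{sec:rate} and parts (2)--(4) in \S\ref{sec:stat}. Open questions are in \S\ref{sec:future}, and Appendix \ref{sec:app} contains the arithmetic input.

\section{Fourier Preliminaries}\label{sec:prelim}

\subsection{Blocks and Interpolating Ensembles}

Let $\omega=e^{2\pi i/n}$. The spectrum of $A/\sqrt N$ is the union of the spectra of the Hermitian matrices
\[
H_j=N^{-1/2}\sum_{k\in\Z/n\Z}\omega^{jk}B_k,\qquad j\in\Z/n\Z .
\]
Call $j$ \emph{real} if $2j\equiv0$ and \emph{complex} if $0<j<n/2$. Since $H_{-j}=H_j^T$, each eigenvalue of a complex block occurs twice. We write $\cN_j(I)$ for the number of eigenvalues of $H_j$ in $I$, and $G_j(z)=(H_j-z)^{-1}$.

The free entries are $x_\alpha=(B_k)_{ab}$ with $\alpha=(a,b,k)$, where either $a<b$ and $k\in\Z/n\Z$, or $a=b$ and $0\le k\le n/2$. We call $(a,b)$ the \emph{position} of $\alpha$. We call $\alpha$ \emph{special} if $a=b$ and $2k\equiv0$. With $\partial_\alpha=\sqrt N\,\partial/\partial x_\alpha$ we have
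\begin{equation}\label{eq:dH}
\partial_\alpha H_j=\omega^{jk}e_ae_b^T+\omega^{-jk}e_be_a^T,
\end{equation}
except that the right side is halved for special $\alpha$.

Let $\xi_\alpha$ be independent centered Gaussians, independent of $A$, with variance $\sigma_\alpha^2=2$ for special $\alpha$ and $\sigma_\alpha^2=1$ otherwise. An array $\bs=(s_{ab})_{a\le b}$ with values in $[0,1]$ is \emph{admissible} if $s_{aa}$ does not depend on $a$. It defines an ensemble with free entries $\sqrt{1-s_{ab}}\,x_\alpha+\sqrt{s_{ab}}\,\xi_\alpha$, whose expectation we denote by $\E_\bs$. We write $\E_t$ when all $s_{ab}=t$. Thus $\E_0$ is the original ensemble. Under $\E_1$, by orthogonality of characters, the blocks $H_j$ with $0\le j\le n/2$ are independent, GOE for real $j$ and GUE for complex $j$.

\subsection{Estimates for a Single Block}

We write $X\prec Y$ if for all $\eps,D>0$ we have $\pp(|X|>N^\eps Y+N^{-D})\le N^{-D}$ for large $N$. This is understood uniformly in $m$, in admissible $\bs$, and in all indices and intervals, and we use it for deterministic quantities too. Our variables have polynomially bounded moments, so we may take expectations in such bounds. Put
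\[
\Gamma=\max\Big\{1,\ \max_{j,a,b}\ \sup_{\im z\ge1/m}|G_j(z)_{ab}|\Big\}\le m .
\]
In every admissible ensemble, $\sqrt m H_j$ has independent centered entries on and above the diagonal, with bounded moments. The off-diagonal variances are $1$, and the diagonal variances have a common value in $[1/3,2]$. So $H_j$ is a generalized Wigner matrix up to a factor $1+O(1/m)$. The local semicircle law and rigidity (\cite{EYY}; see \cite[Theorem 2.3 and \S7]{EKYY} for our moment assumption) give
\begin{equation}\label{eq:wig}
\Gamma\prec1,\qquad \sup_I|\cN_j(I)-m\mu_\scl(I)|\prec1,\qquad(\|H_j\|-2)_+\prec m^{-2/3}.
\end{equation}
These theorems are applied when $m\ge N^\eps$. For smaller $m$ the bounds are trivial.

We also use the following classical facts \cite{AGZ,Fo}. The GUE is determinantal, so for a GUE matrix $X$ and $u\ge0$,
\begin{equation}\label{eq:det}
\operatorname{Var}\Tr g(X)\le m\int g^2f_m,\qquad \E\big[(\Tr u(X))^2-\Tr u^2(X)\big]\le\Big(m\int uf_m\Big)^2 .
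\end{equation}
The density $f_m$ is positive, tends to $f_\scl$ uniformly, and is $O(m^{-1/3})$ on $[2,\infty)$. The GOE and GUE have the usual sine, Airy and Tracy--Widom limits, and their correlation functions at the center converge locally uniformly. The mean spectral density of the GOE is bounded uniformly in $m$ \cite[Theorem 1]{APSSS}.

Write $I^\rho$ for the closed $\rho$-neighborhood of an interval $I$.

\begin{lem}\label{lem:gue}
\begin{enumerate}
\item[(a)] $f_m\le m$, and $\|f_m^{(k)}\|_{L^1}\le C_km^k$ for all $k$.
\item[(b)] $f_m\prec1$, and $\sup_I|\cN_j(I)-m\mu_m(I)|\prec1$.
\item[(c)] If $0<\rho\le1/m$, then $\min(1,|I|/\rho)\,\mu_m(I^{3\rho})\prec\mu_m(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
A GUE matrix is its traceless part plus an independent $N(0,m^{-2})$ multiple of the identity. Hence $f_m$ is a probability measure convolved with the $N(0,m^{-2})$ density $\phi$, which gives (a).

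Let $|y|\le4/m$. Then $\phi(x+y)\le e^{4m|x|}\phi(x)$. The factor is $N^{o(1)}$ if $m|x|\le(\log N)^{2/3}$, and otherwise $\phi(x+y)\prec0$. Thus $f_m(x+y)\prec f_m(x)$. On each component of $I^{3\rho}\setminus I$, compare $f_m$ with its average over the adjacent subinterval of $I$ of length $\min(|I|,\rho)$. This gives (c).

Taking expectations in \eqref{eq:wig} for the GUE gives $\sup_I|\mu_m(I)-\mu_\scl(I)|\prec1/m$. This yields the second claim of (b), and also $f_m(x)\prec m\mu_m([x,x+1/m])\prec1$.
\end{proof}

A smooth function $g$ has \emph{scale} $\eta$ and \emph{height} $\theta$ if $\|g^{(k)}\|_\infty\le C_k\theta\eta^{-k}$ for all $k\ge0$. When $\eta\le1/m$ we always write
\[
K=1/(m\eta).
\]
A derivative of order $\ell$ means an operator $\partial_{\alpha_1}\cdots\partial_{\alpha_\ell}$. The next lemma is deterministic.

\begin{lem}\label{lem:der}
Let $g$ have scale $\eta$ and height $\theta$, and let $\ell\ge1$.
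\begin{enumerate}
\item[(a)] Let $\eta\le1/m$. The derivatives of order $\ell$ of $\Tr g(H_j)$, and those of order $\ell-1$ of the entries of $g'(H_j)$, are $O\big(\theta(K\Gamma)^\ell\cN_j(\supp g')\big)$.
\item[(b)] Let $\eta\ge1/m$ and $\supp g\subset[x-\eta,x+\eta]$. The derivatives of order $\ell$ of $\Tr g(H_j)$ are $O\big(\theta\,\Gamma^{\ell-1}\max_c\im G_j(x+i\eta)_{cc}\big)$.
\item[(c)] An interval of length $1/m$ contains at most $2\Gamma$ eigenvalues of $H_j$. Unit eigenvectors $v$ of $H_j$ satisfy $|v(c)|^2\le\Gamma/m$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (c) follows from the spectral decomposition of $\im G_j(x+i/m)$. For $0<|y|\le\eta$ we have $|\lambda-x-iy|\ge(|y|/\eta)|\lambda-x-i\eta|$. With the spectral decomposition and Cauchy--Schwarz, this inequality (also with $1/m$ in place of $\eta$) gives
\begin{equation}\label{eq:mono}
|G_j(x+iy)_{ab}|\le2\Gamma\max\Big(1,\frac1{m|y|}\Big),\qquad
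|G_j^2(x+iy)_{ab}|\le\frac{\eta}{y^2}\max_c\im G_j(x+i\eta)_{cc}.
\end{equation}
Let $h$ have scale $\eta$, height $\theta'$ and support of length $O(\eta)$. The Helffer--Sj\"ostrand formula reads $h(H_j)=\pi^{-1}\int\bar\partial\tilde h(z)G_j(z)\,dx\,dy$. For any fixed $q$, the extension $\tilde h$ can be chosen supported in $\supp h\times[-\eta,\eta]$, with $|\bar\partial\tilde h|\le C\theta'\eta^{-1}(|y|/\eta)^q$.

For (a), split $g'$ by a partition of unity into such functions $h$, with $\theta'=\theta/\eta$. A piece whose support contains no eigenvalue contributes nothing, so $O(\cN_j(\supp g'))$ pieces remain. By \eqref{eq:dH}, a derivative of order $\ell-1$ of an entry of $G_j$ is a bounded sum of products of $\ell$ entries. Each entry is at most $2K\Gamma\eta/|y|$, so $q=\ell$ gives the bound for $g'(H_j)$. The bound for the trace follows from $\partial_\alpha\Tr g(H_j)=\Tr(g'(H_j)\partial_\alpha H_j)$.

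For (b), take $h=g$ and $q=\ell+1$. A derivative of order $\ell$ of $\Tr G_j$ is a bounded sum of products of one entry of $G_j^2$ and $\ell-1$ entries of $G_j$. Apply \eqref{eq:mono}, noting that $\im G_j(\cdot+i\eta)_{cc}$ varies by a bounded factor on $\supp g$.
\end{proof}

\section{Comparison with the Gaussian Ensemble}\label{sec:comp}

\subsection{Two-Moment Comparison}

An \emph{observable} is a smooth function $\Phi$ of the free entries with two properties. It depends only on the spectra of the blocks, and its derivatives of each order $\ell\ge0$ are bounded by $C_\ell N^{C_0+\ell/3}\Gamma^{C_\ell}$ for a fixed $C_0$.

Let $\langle\cdot\rangle_\alpha$ denote $1/n$ times the sum over all $\alpha$ with a given position. Given $L$, let $\cE(\Phi)$ be the supremum of
\begin{equation}\label{eq:E}
\frac1n\E_\bs|\partial_\alpha^2\Phi|,\qquad
n^{1-\ell/2}\,\E_\bs\big\langle|\partial_\alpha^\ell\Phi|\big\rangle_\alpha,\qquad
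n^{-1/2}n^{1-\ell/2}\,\E_\bs\big\langle\big\langle|\partial_\beta^\ell\partial_\alpha^3\Phi|\big\rangle_\alpha\big\rangle_\beta
\end{equation}
over all admissible $\bs$, all indices or positions, and $3\le\ell\le L$.

\begin{prop}\label{prop:comp}
For every $D$ there is $L=L(D,C_0)$ such that all admissible $\bs,\bs'$ satisfy
\[
|\E_\bs\Phi-\E_{\bs'}\Phi|\le C\|\bs-\bs'\|_\infty\big(\cE(\Phi)+N^{-D}\big).
\]
In particular, if the derivatives of $\Phi$ of orders $2,\dots,L+3$ are $\prec B$, then $\cE(\Phi)\prec Bn^{-1/2}$.
\end{prop}

\begin{proof}
Let $F$ be $\Phi$ or one of its third derivatives, and let $\kappa_\ell$ be the cumulants of the entry law. Gaussian integration by parts and the cumulant expansion give
\begin{equation}\label{eq:cum}
\frac{\partial\,\E_\bs F}{\partial s_{ab}}=\sum_{\alpha\text{ at }(a,b)}\Big[\frac{\sigma_\alpha^2-1}{2N}\E_\bs\partial_\alpha^2F-\sum_{\ell=3}^L\frac{\kappa_\ell(1-s_{ab})^{\ell/2-1}}{2(\ell-1)!\,N^{\ell/2}}\E_\bs\partial_\alpha^\ell F+R_\alpha\Big].
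\end{equation}
By Taylor's theorem, $|R_\alpha|\le CN^{-(L+1)/2}\E[(1+|x_\alpha|)^{L+1}\sup|\partial_\alpha^{L+1}F|]$. The supremum is over the replacements of $x_\alpha$ by a number $y$ with $|y|\le|x_\alpha|$.

If $|x_\alpha|\le N^{1/4}$, such a replacement changes at most two entries of each block, by $O(N^{-1/4})$. If also $\Gamma\le N^{1/5}$, the resolvent identity shows that $\Gamma$ at most doubles. The complementary event has probability $\prec0$, and there we use $\Gamma\le m$. Hence $R_\alpha\prec N^{C_0+1-L/6}$. For large $L$, all remainders below sum to $O(N^{-D})$.

Now take $F=\Phi$ and move linearly from $\bs$ to $\bs'$. There are at most $2m$ special indices, so the second-order terms are bounded by a multiple of the first quantity in \eqref{eq:E}. There are at most $m^2$ positions, and $m^2nN^{-\ell/2}\le n^{1-\ell/2}$ for $\ell\ge4$. There are $m$ diagonal positions, and $mnN^{-3/2}\le n^{-1/2}$. So the terms with $\ell\ge4$, and the diagonal terms with $\ell=3$, are bounded by a multiple of the second quantity.

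It remains to treat $\E_\bs\partial_\alpha^3\Phi$ for $\alpha=(a,b,k)$ with $a<b$. Change the signs of all free entries at the off-diagonal positions containing $a$. This conjugates every block by a diagonal sign matrix, so it preserves $\Phi$ and changes the sign of $\partial_\alpha^3\Phi$. Hence the expectation vanishes when $\bs$ equals $1$ at all these positions.

Raise $\bs$ to $1$ at these positions, and apply \eqref{eq:cum} to $F=\partial_\alpha^3\Phi$ along the way. The path does not depend on $k$, and no special index occurs. The resulting terms $\partial_\beta^\ell\partial_\alpha^3\Phi$ with $\ell\ge3$ have total weight at most a constant times
\[
m^2nN^{-3/2}\cdot mnN^{-\ell/2}=m^{(3-\ell)/2}n^{-1/2}n^{1-\ell/2}\le n^{-1/2}n^{1-\ell/2}.
\]
They are therefore bounded by a multiple of the third quantity.
\end{proof}

\subsection{Smoothing Below the Level Spacing}

Fix $\kappa\in(0,1/5)$. A complex $j$ is \emph{good} if its order $n/\gcd(j,n)$ is at least $n^\kappa$. At most $n^{2\kappa}$ complex $j$ are not good.

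A \emph{kernel of order $R$} is a smooth even function $\psi$ supported in $[-1,1]$, with $\int\psi=1$ and $\int y^k\psi(y)\,dy=0$ for $1\le k<R$. Put $\psi_\eta(y)=\eta^{-1}\psi(y/\eta)$. By Lemma \ref{lem:gue}(a) and Taylor's theorem, for bounded $u$,
\begin{equation}\label{eq:mean}
\int(u*\psi_\eta)f_m=\int uf_m+O(\|u\|_\infty K^{-R}).
\end{equation}

\begin{prop}\label{prop:smooth}
Fix $\delta,\gamma\in(0,1/5)$ and $r,C_0,D$. Let $n\ge N^\delta$ and $\eta=N^{-\gamma}/m$, and let $\psi$ have sufficiently large order. Let $\Psi$ be a function of $r$ Hermitian matrices whose supremum and Lipschitz constant, for the operator norm, are $O(N^{C_0})$. Then for distinct good $j_1,\dots,j_r$,
\[
\E_0\Psi(H_{j_1},\dots,H_{j_r})=\int\psi_\eta(y)\,\E_0\Psi(H_{j_1}-y,H_{j_2},\dots,H_{j_r})\,dy+O(N^{-D}).
\]
\end{prop}

\begin{proof}
The vectors $d_a=\sqrt m\,((H_{j_i})_{aa})_{i\le r}$, for $a\le m$, are independent of each other and of the off-diagonal entries. Let $D'$ be large. By Lemma \ref{lem:edge} we can couple each $d_a$ with $Y_a+Z_a/\sqrt2$, where $Z_a$ is a standard Gaussian vector independent of $Y_a$. The coupling is such that all differences are at most $N^{-D'}$, with probability at least $1-N^{-D'}$.

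For each $i$, the average of the $Z_{a,i}$ over $a$ is independent of the deviations from that average. So, with the same probability and accuracy,
\[
H_{j_i}=\tilde H_i+\frac{\zeta_i}{\sqrt2\,m}\,\mathrm{Id},
\]
where the $\zeta_i$ are independent standard Gaussians, independent of the $\tilde H_i$. After this substitution, the expectation on the right of the proposition, as a function of $y$, is a function of size $O(N^{C_0})$ convolved with a Gaussian of width $1/(\sqrt2m)$. Its $R$th derivative is $O(N^{C_0}m^R)$. Taylor's theorem bounds the error by $O(N^{C_0-D'}+N^{C_0-\gamma R})$.
\end{proof}

The proposition can be applied to each of the $r$ matrices in turn.

\section{Convergence of the Empirical Spectral Measures}\label{sec:rate}

\subsection{Smooth Statistics}

\begin{prop}\label{prop:mom}
Let $g$ have height $1$ and scale $\eta\le1/m$, with $K\le N^{1/5}$. Suppose $\supp g'\subset J$, where $J$ is a union of at most two intervals of length $O(1/m)$. Suppose $\cN(J)\prec M$ in all admissible ensembles, where $1\le M\le n$. For any set of complex $j$, put $S=\sum_j(\Tr g(H_j)-m\int gf_m)$. Then for each integer $p\ge1$ there is $C_p$, depending only on $p$, such that
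\[
(\E_\bs S^{2p})^{1/2p}\prec K^{C_p}\Big(\sqrt M+\min\Big\{n,\,N\int g^2f_m\Big\}^{1/2}\Big).
\]
\end{prop}

\begin{proof}
Each summand of $S$ is $\prec\|g'\|_{L^1}=O(K)$ by Lemma \ref{lem:gue}(b). Under $\E_1$ the summands are independent and centered, so Rosenthal's inequality and \eqref{eq:det} give the claim for $\E_1$.

Let $U=\sup_\bs\E_\bs S^{2p}$. The function $S^{2p}$ is an observable with $C_0=2p$. We apply Proposition \ref{prop:comp} with $D=1$, so that $L$ depends only on $p$. We claim that
\begin{equation}\label{eq:claim}
\cE(S^{2p})\prec K^{C}\sum_{q=1}^{2p}M^{q/2}U^{1-q/2p},
\end{equation}
with $C$ depending only on $p$. Since $U\le\E_1S^{2p}+O(\cE(S^{2p})+1)$, Young's inequality then completes the proof.

We omit powers of $K$ from now on. By Lemma \ref{lem:der}(a), every derivative of $S$ of positive order is $\prec M$. Next, let $\alpha=(a,b,k)$ and $i\ge0$. Up to a factor $1/2$ for special $\alpha$,
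\[
\partial_\alpha\partial_\beta^iS=2\re\sum_j\omega^{jk}\,\partial_\beta^i\,g'(H_j)_{ba}.
\]
Parseval's identity in $k$ and the bound $\cN_j(J)\prec1$ give
\begin{equation}\label{eq:pars}
\big\langle|\partial_\alpha\partial_\beta^iS|^2\big\rangle_\alpha\prec\sum_j\cN_j(J)^2\prec M .
\end{equation}

Expand the derivatives in \eqref{eq:E} by the product rule. Each term is $S^{2p-q}$ times a product of $q\ge1$ differentiated factors. By H\"older's inequality, it suffices to show that the averaged product, multiplied by its weight in \eqref{eq:E}, is $\prec M^{q/2}$. For the first quantity this holds because $q\le2$ and $M\le n$.

For the second quantity write $q=\ell-e$. At least $\ell-2e$ factors are differentiated exactly once. As $\ell\ge3$, there are at least two such factors if $e=0$ and at least one if $e=1$. By \eqref{eq:pars} and Cauchy--Schwarz, averaging over $\alpha$ therefore improves the trivial bound $M^q$ by a factor $M^{-(2-e)/2}$. This is vacuous, and still true, for $e\ge2$. The weight is at most $M^{1-\ell/2}$, and
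\[
M^{1-\ell/2}M^qM^{-(2-e)/2}=M^{q/2}.
\]

For the third quantity, apply $\partial_\alpha^3$ first. It creates $3-e$ differentiated factors, at least $3-2e$ of which contain $\partial_\alpha$ exactly once. Then $\partial_\beta^\ell$ creates $\ell-e'$ further factors, at least $\ell-2e'$ of which equal $\partial_\beta S$. Average first over $\alpha$ with $\beta$ fixed. By \eqref{eq:pars}, the first group gains $M^{-(2-e)/2}$. The second group does not depend on $\alpha$, and gains $M^{-(2-e')/2}$ on averaging over $\beta$. The weight is at most $M^{(1-\ell)/2}$ and $q=3+\ell-e-e'$, so the total is again $M^{q/2}$. This proves \eqref{eq:claim}.
\end{proof}

\begin{lem}\label{lem:upper}
In all admissible ensembles, $\cN(I)\prec1+N\mu_m(I)$ for intervals with $|I|\ge1/m$.
\end{lem}

\begin{proof}
Suppose that $\cN(I)\prec M_0+N\mu_m(I)$ for all such intervals, where $1\le M_0\le n$. This is true for $M_0=n$ by Lemma \ref{lem:gue}(b). Choose $g$ of scale $1/m$ with $\mathbf 1_I\le g\le\mathbf 1_{I^{1/m}}$. By Lemma \ref{lem:gue}(b,c), Proposition \ref{prop:mom} applies with $K=1$ and $M=\min\{n,M_0+N\mu_m(I)\}$. As $p$ is arbitrary, the sum over all complex $j$ satisfies $S\prec(M_0+N\mu_m(I))^{1/2}$. Each real block has $\prec1+m\mu_m(I)$ eigenvalues in $I$. Hence $\cN(I)\prec\sqrt{M_0}+N\mu_m(I)$. By iteration we may take $M_0=n^{2^{-k}}$ for any fixed $k$.
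\end{proof}

\subsection{The Local Law}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Fix $\eps\in(0,1/5)$. It suffices to prove \eqref{eq:local} with $N^{4\eps}$ in place of $N^\eps$. If $n<N^\eps$, this follows from Lemma \ref{lem:gue}(b). So assume $n\ge N^\eps$, and take $\delta=\kappa=\eps$.

By monotonicity and a union bound over the intervals with endpoints among the quantiles $F_m^{-1}(k/N)$, it is enough to treat one interval $I$. Put
\[
V=1+\min\{n,N\mu_m(I)\},\qquad f(x)=\min\{1,N^3\operatorname{dist}(x,I^c)\}.
\]
The indicator of $I$ lies between $f$ and the corresponding function for $I^{N^{-3}}$. Since $f_m\le m$, it suffices to estimate $\sum_j(\Tr f(H_j)-m\int ff_m)$. The real blocks and the complex blocks that are not good contribute $\prec N^{2\eps}$, by Lemma \ref{lem:gue}(b). From now on $j$ is good.

Fix $p$. Let $\eta=N^{-\gamma}/m$ with $\gamma$ small in terms of $\eps$ and $p$, and let $\psi$ have large order. Write $f=g+h$ with $g=f*\psi_\eta$. Then $g$ has scale $\eta$ and height $\theta=\min(1,|I|/\eta)$. Let $J$ be the $3/m$-neighborhood of the finite endpoints of $I$. It contains the supports of $g'$, $h$ and $|h|*\psi_\eta$. By Lemmas \ref{lem:gue} and \ref{lem:upper},
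\[
\cN(J)\prec M:=\min\{n,1+N\mu_m(J)\},\qquad\theta M\prec KV,\qquad N\int g^2f_m\prec N\mu_m(I).
\]
Proposition \ref{prop:mom}, applied to $g/\theta$, and \eqref{eq:mean} show that $\sum_j(\Tr g(H_j)-m\int ff_m)$ has $L^{2p}$ norm $\prec K^{C_p+1}\sqrt V$.

Now let $Y_j=\Tr h(H_j)$ and expand $\E_0(\sum_jY_j)^{2p}$. Consider a term in which some index $j$ occurs exactly once. Proposition \ref{prop:smooth} allows us to replace $\Tr f(H_j)$ by $\Tr g(H_j)$ in it. So such terms are smaller than any prescribed power of $N$.

Every other term involves $r\le p$ distinct indices $j_1,\dots,j_r$. We have $|Y_j|\le\Tr|h|(H_j)\prec1$, so the term is $\prec\E_0\prod_i\Tr|h|(H_{j_i})$. By Proposition \ref{prop:smooth} we may replace $|h|$ here by $|h|*\psi_\eta$, with a negligible error. Since $\|h\|_\infty=O(1)$ and $\|h\|_{L^1}=O(|I|)$, this function is bounded in absolute value by $C\theta\mathbf 1_J$. Summing over the indices gives
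\[
\E_0\Big(\sum_jY_j\Big)^{2p}\prec1+\sum_{r\le p}\theta^r\,\E_0\,\cN(J)^r\prec(KV)^p .
\]
Choose $\gamma$ so that $K^{C_p+1}\le N^\eps$. As $p$ is arbitrary, Markov's inequality proves \eqref{eq:local}.

For the lower bound, note that $N^{-1}\sum_i\lambda_i=nN^{-3/2}\sum_a(B_0)_{aa}$. Comparing second and fourth moments shows that its expected absolute value is at least $cnN^{-3/2}\sqrt m=c(Nm)^{-1/2}$. On the other hand, it equals $\int(F_m(x)-N^{-1}\cN((-\infty,x]))\,dx$. By \eqref{eq:wig}, the range $|x|>N^{\eps/2}$ contributes $\prec0$ in expectation. The remaining range contributes at most $2N^{\eps/2}\Delta$.
\end{proof}

\section{Determining the Local Statistics}\label{sec:stat}

\subsection{Reductions}

By passing to subsequences we may assume that $m$ is constant or tends to infinity. We may also assume that either $n\ge N^\delta$ for a fixed $\delta\in(0,1/5)$, or $n=N^{o(1)}$. The case $\tau=0$ follows from $\tau=1$ on replacing $A$ by $-A$.

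Let $\varphi\ge0$ be smooth and compactly supported, and put $f(x)=\varphi(N(F_m(x)-\tau))$. Let $\Lambda$ be the integral of $1-e^{-2\varphi}$ over $\R$ if $0<\tau<1$, and over $(-\infty,0]$ if $\tau=1$. For part (2) we must show that
\begin{equation}\label{eq:laplace}
\E_0\exp\Big(-\sum_{j\text{ real}}\Tr f(H_j)-2\sum_{j\text{ complex}}\Tr f(H_j)\Big)\to e^{-\Lambda/2}.
\end{equation}
Put $u=1-e^{-2f}$, so that $m\int uf_m=\Lambda/n$ for large $N$. Define
\[
W_j=1-e^{-2\Tr f(H_j)},\qquad U_j=\Tr u(H_j),\qquad Q_j=U_j^2-\Tr u^2(H_j).
\]
Since $1-W_j$ is the product of $1-u(\lambda)$ over the eigenvalues of $H_j$,
\begin{equation}\label{eq:bonf}
0\le W_j\le1,\qquad U_j-Q_j\le W_j\le U_j .
\end{equation}
The function $f$ is supported in an interval $I=\{x:|F_m(x)-\tau|\le C/N\}$. When $n\to\infty$,
\begin{equation}\label{eq:real}
\pp_1\big(\cN_j(I^{2\eta})\ge1\big)\to0\qquad\text{for real $j$ and }\eta=o(1/m).
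\end{equation}
Indeed, if $0<\tau<1$ then $|I|=O(1/N)$, and the GOE density is bounded. If $\tau=1$ then $I=[x_N,\infty)$ with $m\mu_m(I)\to0$. This forces $m^{2/3}(x_N-2)\to\infty$, because the GUE Tracy--Widom law has unbounded support. Then \eqref{eq:real} follows from tightness of the rescaled largest GOE eigenvalue.

By \eqref{eq:det}, \eqref{eq:bonf}, \eqref{eq:real} and independence, \eqref{eq:laplace} holds with $\E_1$ in place of $\E_0$. Likewise, part (3) holds under $\E_1$.

\subsection{Many Blocks}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) when $n\ge N^\delta$]
Let $\eta=N^{-\gamma}/m$ with $0<\gamma<\delta$, and put $\theta=\min(1,|I|/\eta)$. Choose $\chi$ of scale $\eta$ with $\mathbf 1_{I^\eta}\le\chi\le\mathbf 1_{I^{2\eta}}$. Lemmas \ref{lem:gue} and \ref{lem:upper} give
\begin{equation}\label{eq:window}
m\int\chi f_m\prec K^{-1},\qquad\theta N\int\chi f_m\prec1,\qquad\theta\,\cN(I^{3/m})\prec K,\qquad\cN_j(I^{3/m})\prec1 .
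\end{equation}

We first discard the exceptional blocks. By Lemma \ref{lem:der}(a,c), the derivatives of order $\ell$ of $\Phi=1-e^{-\Tr\chi(H_j)}$ are $O((K\Gamma^2)^\ell)$. Proposition \ref{prop:comp} therefore gives
\[
\pp_0(\cN_j(I)\ge1)\le2\E_0\Phi\le2\pp_1(\cN_j(I^{2\eta})\ge1)+O(K^Cn^{-1/2}),\qquad \E_1\Phi\le\E_1\Tr\chi(H_j),
\]
with $C$ absolute; for complex $j$ we use the second bound on $\E_1\Phi$. Choose $\gamma$ so that $K^{C+1}\le n^{1/2}$. Then $\pp_0(\cN_j(I)\ge1)$ is $o(1)$ for real $j$ by \eqref{eq:real}, and is $\prec N^{-\gamma}$ for complex $j$ by \eqref{eq:window}. Fix $\kappa=\gamma/3$. With probability tending to one, only good blocks have eigenvalues in $I$. The number of good blocks is $(\frac12+o(1))n$.

Fix $r\ge1$ and let $\sum^*$ run over $r$-tuples of distinct good indices. We claim that
\begin{equation}\label{eq:fact}
\E_0\sum\nolimits^*U_{j_1}\cdots U_{j_r}\to(\Lambda/2)^r,\qquad\E_0\sum\nolimits^*Q_{j_1}U_{j_2}\cdots U_{j_r}\to0 .
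\end{equation}
Given this, \eqref{eq:bonf} yields $\E_0\sum^*W_{j_1}\cdots W_{j_r}\to(\Lambda/2)^r$. The Bonferroni inequalities then give $\E_0\prod_{j\text{ good}}(1-W_j)\to e^{-\Lambda/2}$, which proves \eqref{eq:laplace}.

To prove \eqref{eq:fact}, keep $\kappa$ fixed and choose $\gamma$ afresh, small in terms of $r$ and $\delta$. The function $u$ has Lipschitz constant $O(N^2)$. So Proposition \ref{prop:smooth} replaces the first sum, up to $o(1)$ in expectation, by the observable
\[
\Phi=\sum\nolimits^*\prod_{i=1}^r\Tr g(H_{j_i}),\qquad g=u*\psi_\eta .
\]
Here $g$ has scale $\eta$ and height $\theta$, and is supported in $I^\eta$. By Lemma \ref{lem:der}(a) and \eqref{eq:window}, the derivatives of $\Phi$ of order $\ell$ are $\prec K^\ell(\theta\cN(I^{3/m}))^r\prec K^{\ell+r}$. Hence $\E_0\Phi-\E_1\Phi\prec K^{C_r}n^{-1/2}$, which tends to zero for small $\gamma$. By independence and \eqref{eq:mean}, $\E_1\Phi\to(\Lambda/2)^r$.

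For the second sum, apply Proposition \ref{prop:smooth} in the same way. For all $\lambda,\lambda'$,
\[
\int|\psi_\eta(y)|\,u(\lambda-y)u(\lambda'-y)\,dy\le C\theta\chi(\lambda)\chi(\lambda'),\qquad|g|\le C\theta\chi .
\]
So the expectation is at most $C\E_0\Phi'+o(1)$, where
\[
\Phi'=\theta^r\sum\nolimits^*\big[(\Tr\chi(H_{j_1}))^2-\Tr\chi^2(H_{j_1})\big]\prod_{i=2}^r\Tr\chi(H_{j_i}).
\]
By \eqref{eq:window}, the derivatives of $\Phi'$ obey the same bounds as those of $\Phi$. Hence $\E_0\Phi'-\E_1\Phi'\to0$. Finally, \eqref{eq:det} and \eqref{eq:window} give
\[
\E_1\Phi'\le\Big(\theta N\int\chi f_m\Big)^r\,m\int\chi f_m\prec K^{-1}. \qedhere
\]
\end{proof}

\subsection{Few Blocks}

Now let $n=N^{o(1)}$, so that $m=N^{1-o(1)}$, and put $t=m^{-1/2}$. We use the following case of \cite[Theorem 2.2]{LSY} and of the remark after it, which covers the GUE.

\begin{thm}[Landon, Sosoe and Yau]\label{thm:lsy}
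Let $X$ be an $m\times m$ GOE or GUE matrix. Let $V=V_m$ be deterministic matrices of the same symmetry class and of bounded norm. Suppose that
\[
c\le m^{-1}\im\Tr(V-x-iy)^{-1}\le C\qquad\text{for }|x|\le m^{-1/8},\ m^{-3/4}\le y\le10 .
\]
Let $\rho$ be the density at $0$ of the free convolution of the spectral measure of $V$ with the semicircle law of variance $t$. Then there is $c'>0$ with the following property. For each $k$ and each $O\in C_c^\infty(\R^k)$, the integrals of $O$ against the $k$-point correlation functions of $m\rho(V+\sqrt tX)$ and of $mX/\pi$ differ by at most $C(O)m^{-c'}$.
\end{thm}

Apply the Banach--Steinhaus theorem on the Fr\'echet space of smooth functions supported in $[-1,1]^k$. It shows that for such $O$ we may take $C(O)=C\|O\|_{C^q}$, for some finite $q$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3) in the bulk when $n=N^{o(1)}$]
Let $E=F_m^{-1}(\tau)$, which converges to a point of $(-2,2)$. Since $f_m\to f_\scl$ uniformly, we may linearize the change of variable and take $f(x)=\varphi(Nf_m(E)(x-E))$. This function has scale $1/N$, so $K=n$.

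By Lemma \ref{lem:der}(a,c), the derivatives of order $\ell$ of $\Phi=\exp(-\sum_{j\in\Z/n\Z}\Tr f(H_j))$ are $O((n\Gamma)^{2\ell})$, hence $\prec1$. Proposition \ref{prop:comp} gives $\E_0\Phi-\E_t\Phi\prec t$. It therefore suffices to work under $\E_t$.

There, the $j$th block minus $E$ equals $V_j+\sqrt tX_j$. Here $V_j=\sqrt{1-t}\,H_j-E$ comes from the original matrix, and the $X_j$ are independent GOE or GUE matrices. Condition on the original matrix, which makes the blocks independent. By \eqref{eq:wig}, with probability tending to one, all the original blocks satisfy
\begin{equation}\label{eq:reg}
\|H_j\|\le3,\qquad\sup_I|\cN_j(I)-m\mu_\scl(I)|\le m^{1/10}.
\end{equation}

Consider any deterministic sequence of matrices satisfying \eqref{eq:reg}, and the corresponding $V$. Integration by parts shows that $V$ satisfies the hypothesis of Theorem \ref{thm:lsy}. It also shows that
\[
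m^{-1}\im\Tr(V-x-iy)^{-1}=\pi f_\scl(E)+o(1)\qquad\text{for }|x|\le\sqrt t,\ m^{-3/4}\le y\le\sqrt t .
\]
By Biane's formula \cite{Bi}, $\pi t\rho$ is the infimum of the $y>0$ for which the left side is at most $y/t$, at some point $|x|\le\sqrt t$. Hence $\rho/f_m(E)\to1$. The sequence is arbitrary, so the conclusions below hold uniformly over \eqref{eq:reg}.

If $n$ is fixed, Theorem \ref{thm:lsy} shows that each rescaled block converges conditionally to the corresponding sine process of intensity $1/n$. Conditional independence gives the bulk statement of part (3).

Suppose $n\to\infty$. In the variables of Theorem \ref{thm:lsy}, the function $u$ is supported in an interval of length $O(1/n)$ about $0$. It has integral $(\Lambda+o(1))/n$ and $C^q$ norm $O(n^q)$. Apply the theorem with $k=1$ and $k=2$. The errors are $O(n^Cm^{-c'})=o(n^{-2})$, so conditionally
\[
\E U_j=(\Lambda+o(1))/n,\qquad\E Q_j=O(n^{-2})
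\]
for all real and complex $j$. Now \eqref{eq:bonf} and conditional independence give \eqref{eq:laplace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3) at the edge when $n=N^{o(1)}$]
Take $f(x)=\varphi(N(F_m(x)-1))$ if $n\to\infty$, and $f(x)=\varphi(m^{2/3}(x-2))$ if $n$ is fixed. In both cases $f$ vanishes for $x\le2-Cm^{-2/3}$, and $|f'|\le Cnm^{2/3}$. In the first case this uses $x_N\ge2$ and the bound $f_m=O(m^{-1/3})$ on $[2,\infty)$. The results are known under $\E_1$, so we need only compare Laplace functionals.

Put $\gamma=1/20$ and $\eta=m^{-2/3-\gamma}$. Cut $f$ off smoothly between $2+m^{-2/3+\gamma}$ and $2+2m^{-2/3+\gamma}$. Convolve the result with a smooth probability density supported in $[-\eta,\eta]$, and call it $g$. By \eqref{eq:wig}, each block has $\prec1$ eigenvalues above $2-(C+1)m^{-2/3}$, and with overwhelming probability none above $2+\frac12m^{-2/3+\gamma}$. Hence
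\[
\sum_j|\Tr f(H_j)-\Tr g(H_j)|\prec m^{-\gamma}.
\]
The function $g$ is a sum of $O(m^{2\gamma})$ functions to which Lemma \ref{lem:der}(b) applies. In particular, $\Phi=\exp(-\sum_j\Tr g(H_j))$ is an observable. For $x\ge2-O(m^{-2/3})$, Lemma \ref{lem:der}(c) and \eqref{eq:wig} give
\[
\im G_j(x+i\eta)_{cc}\le\frac\Gamma m\im\Tr G_j(x+i\eta)\prec m^{-1/3}+\frac1{m\eta}\prec m^{-1/3+\gamma}.
\]
So every derivative of $\Phi$ of positive order is $\prec m^{-1/3+3\gamma}$. Proposition \ref{prop:comp} gives $\E_0\Phi-\E_1\Phi\to0$.
\end{proof}

\subsection{Spacings}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Let $\nu$ be the claimed limit, let $y_i=NF_m(\lambda_i)$, and let $h$ be continuous with $0\le h\le1$. For $R>0$ put
\[
T_R(\tau)=\min\Big\{2,\ \frac1R\sum_{i:\ y_i,\,y_{i+1}\in[N\tau,N\tau+R]}h(y_{i+1}-y_i)\Big\}.
\]
Each $i$ is counted for a set of $\tau$ of measure at most $R/N$. Hence
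\[
\frac1N\sum_ih(y_{i+1}-y_i)\ge\int_0^1T_R(\tau)\,d\tau .
\]
By part (2), for each $\tau\in(0,1)$ the variable $T_R(\tau)$ converges in law to the same functional of $2\Pi$. That functional tends to $\int h\,d\nu$ as $R\to\infty$, by the law of large numbers. By dominated convergence, the left side above is at least $\int h\,d\nu-o(1)$ in probability. Applying this to $1-h$ gives the matching upper bound.
\end{proof}

\section{Future Research}\label{sec:future}

Under $\E_1$ the counting function is a sum of about $n/2$ independent logarithmically correlated fields. This suggests that $\Delta$ has exact order $\log(m+1)/\sqrt{Nm}$, whereas we determine it only up to $N^\eps$. Part (2) should also hold when $\tau$ varies with $N$ and tends to $0$ or $1$. Finally, block Toeplitz matrices have no exact Fourier decomposition, and our methods do not reach their spacings.

\appendix

\section{A Gaussian Component for the Diagonal Entries}\label{sec:app}

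Fix $r$ and $\kappa$, and let $j_1,\dots,j_r$ be distinct good indices. Write $\|y\|$ for the distance from $y$ to $\Z$. The first lemma is a version for $\Z/n\Z$ of the differencing argument in \cite{CN}.

\begin{lem}\label{lem:arith}
Fix $c_0,B>0$. Let $v\in\R^r$ satisfy $c_0n^{-2/5}\le|v|_\infty\le n^B$, and put $u_k=\sum_iv_i\cos(2\pi j_ik/n)$. Then $\sum_{k\in\Z/n\Z}\|u_k\|^2\ge cn^{1/5}$ for large $n$.
\end{lem}

\begin{proof}
If $|v|_\infty\le1/(2r)$, then $\|u_k\|=|u_k|$, and by orthogonality the sum equals $n|v|_2^2/2$. This suffices.

Otherwise let $|v_{i_0}|=|v|_\infty$ and put $\beta=\kappa/(2r)$. By the pigeonhole principle, at least $2^{-r}n^{1-\kappa/2}$ residues $q$ satisfy $\|qj_i/n\|\le n^{-\beta}$ for all $i$. Since $j_{i_0}$ is good, at most $n^{1-\kappa}+2n^{4/5}$ residues satisfy $\|qj_{i_0}/n\|<n^{-1/5}$. Choose $q$ in the first set but not the second, and replace $u_k$ by $u_{k+q}-2u_k+u_{k-q}$.

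This step increases $\sum_k\|u_k\|^2$ by a factor of at most $16$. It multiplies $v_i$ by $-4\sin^2(\pi qj_i/n)$. So the new value of $|v|_\infty$ is at most $n^{-\beta}$ times the old one, and at least $8n^{-2/5}/r$. After at most $B/\beta+2$ steps we are in the first case.
\end{proof}

\begin{lem}\label{lem:edge}
Let $d=\sqrt m\,((H_{j_i})_{11})_{i\le r}$ in the original ensemble, and fix $D\ge1$. Let $Z,Z'$ be standard Gaussian vectors in $\R^r$, with $Z'$ independent of $d$. For large $n$ there is a random vector $Y$, independent of $Z$, such that the laws of $d+n^{-D}Z'$ and $Y+Z/\sqrt2$ are within $n^{-D}$ in total variation.
\end{lem}

\begin{proof}
Let $\varrho$ be the density of $d+n^{-D}Z'$. Its covariance matrix is $\Sigma=\mathrm{Id}+O(1/n)$. For $w\in\R^r$, the scalar product $w\cdot d$ is a linear combination of the independent entries $(B_k)_{11}$. The coefficients are $O(|w|/\sqrt n)$, and for $0<k<n/2$ they equal
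\[
t_k=2n^{-1/2}\sum_iw_i\cos(2\pi j_ik/n).
\]
Let $D'$ be large. We estimate $\hat\varrho(w)=\int e^{iw\cdot x}\varrho(x)\,dx$ in three ranges, following the usual derivation of the Edgeworth expansion \cite{BR}.

For $|w|\le n^{1/10}$, expand the logarithm of each factor of $\hat\varrho$ to high order. The terms of order $\ell\ge3$ sum to a real polynomial in $iw$ with coefficients $O(n^{1-\ell/2})$, whose value is $O(n^{1-2\ell/5})$. Expanding the exponential gives
\[
\hat\varrho(w)=e^{-w\cdot\Sigma w/2}\big(1+P(iw)+O(n^{-D'})\big).
\]
Here $P$ is a real polynomial of bounded degree, with $P(0)=0$ and coefficients $O(n^{-1/2})$.

For $n^{1/10}\le|w|\le n^{D+1}$, let $x,x'$ be independent copies of an entry. Then
\[
|\E e^{itx}|^2=\E\cos(t(x-x'))\le1-8\,\E\|t(x-x')/2\pi\|^2 .
\]
With positive probability, $|x-x'|$ lies in a fixed compact subset of $(0,\infty)$. On that event apply Lemma \ref{lem:arith} with $v=(x-x')w/(\pi\sqrt n)$, using $u_{-k}=u_k$. This gives $|\hat\varrho(w)|\le\exp(-cn^{1/5})$.

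For $|w|\ge n^{D+1}$, we have $|\hat\varrho(w)|\le\exp(-n^{-2D}|w|^2/2)$.

Define $\varrho_0$ by $\hat\varrho_0(w)=e^{-w\cdot\Sigma w/2}(1+P(iw))$. Fourier inversion gives $\|\varrho-\varrho_0\|_\infty=O(n^{-D'})$. All moments of $\varrho$ and $|\varrho_0|$ are bounded, so both have mass $O(n^{-D'})$ outside the ball of radius $n$. Hence $\|\varrho-\varrho_0\|_{L^1}=O(n^{r-D'})$.

Finally, $\varrho_0$ is the convolution of the density of $Z/\sqrt2$ with the function $\varrho_1$ defined by $\hat\varrho_1(w)=e^{|w|^2/4}\hat\varrho_0(w)$. This $\varrho_1$ has integral $1$. It equals the Gaussian density of covariance $\Sigma-\frac12\mathrm{Id}$ times $1+\tilde P$, where $\tilde P$ is a real polynomial of bounded degree with coefficients $O(n^{-1/2})$. It is therefore positive on a ball of radius $n^c$, and its negative part has mass $O(e^{-n^c})$. Let $Y$ have density proportional to the positive part of $\varrho_1$, and take $D'>D+r$.
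\end{proof}

\begin{thebibliography}{APSSS}

\bibitem[APSSS]{APSSS} M. Aizenman, R. Peled, J. Schenker, M. Shamis and S. Sodin, \emph{Matrix regularizing effects of Gaussian perturbations}, Commun. Contemp. Math. \textbf{19} (2017); arXiv:1509.01799.

\bibitem[AGZ]{AGZ} G. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem[BC]{BC} M. Banna and G. C\'ebron, \emph{Operator-valued matrices with free or exchangeable entries}, arXiv:1811.05373.

\bibitem[BBGH]{BBGH} R. Basu, A. Bose, S. Ganguly and R. S. Hazra, \emph{Limiting spectral distribution of block matrices with Toeplitz block structure}, arXiv:1111.1901.

\bibitem[BR]{BR} R. N. Bhattacharya and R. Ranga Rao, \emph{Normal Approximation and Asymptotic Expansions}, Wiley, 1976.

\bibitem[Bi]{Bi} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

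\bibitem[BEYY]{BEYY} P. Bourgade, L. Erd\H{o}s, H.-T. Yau and J. Yin, \emph{Fixed energy universality for generalized Wigner matrices}, Comm. Pure Appl. Math. \textbf{69} (2016), 1815--1881.

\bibitem[BY]{BY} P. Bourgade and H.-T. Yau, \emph{The eigenvector moment flow and local quantum unique ergodicity}, Comm. Math. Phys. \textbf{350} (2017), 231--278.

\bibitem[BS]{BS} W. Bryc and S. Sethuraman, \emph{A remark on the maximum eigenvalue for circulant matrices}, High Dimensional Probability V, IMS Collections \textbf{5} (2009), 179--184.

\bibitem[CN]{CN} N. A. Cook and H. H. Nguyen, \emph{Universality of the minimum modulus for random trigonometric polynomials}, Discrete Analysis 2021:20.

\bibitem[EKYY]{EKYY} L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin, \emph{The local semicircle law for a general class of random matrices}, Electron. J. Probab. \textbf{18} (2013), no. 59.

\bibitem[EYY]{EYY} L. Erd\H{o}s, H.-T. Yau and J. Yin, \emph{Rigidity of eigenvalues of generalized Wigner matrices}, Adv. Math. \textbf{229} (2012), 1435--1515.

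\bibitem[Fo]{Fo} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem[GT]{GT} F. G\"otze and A. Tikhomirov, \emph{The rate of convergence for spectra of GUE and LUE matrix ensembles}, Cent. Eur. J. Math. \textbf{3} (2005), 666--704.

\bibitem[HK]{HK} Y. He and A. Knowles, \emph{Mesoscopic eigenvalue density correlations of Wigner matrices}, arXiv:1808.09436.

\bibitem[KKP]{KKP} A. Khorunzhy, B. Khoruzhenko and L. Pastur, \emph{Asymptotic properties of large random matrices with independent entries}, J. Math. Phys. \textbf{37} (1996), 5033--5060.

\bibitem[KKM]{KKM} M. Kolo\u{g}lu, G. S. Kopp and S. J. Miller, \emph{The limiting spectral measure for ensembles of symmetric block circulant matrices}, arXiv:1008.4812.

\bibitem[Ko]{Ko} O. Kolupaiev, \emph{Spectral independence of almost fully correlated random matrices}, arXiv:2503.21472.

\bibitem[LSY]{LSY} B. Landon, P. Sosoe and H.-T. Yau, \emph{Fixed energy universality of Dyson Brownian motion}, Adv. Math. \textbf{346} (2019), 1137--1332.

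\bibitem[LLW]{LLW} Y.-T. Li, D.-Z. Liu and Z.-D. Wang, \emph{Limit distributions of eigenvalues for random block Toeplitz and Hankel matrices}, arXiv:1010.3191.

\bibitem[Or]{Or} T. Oraby, \emph{The spectral laws of Hermitian block-matrices with large random blocks}, arXiv:0704.2904.

\bibitem[SX]{SX} K. Schnelli and Y. Xu, \emph{Convergence rate to the Tracy--Widom laws for the largest eigenvalue of Wigner matrices}, Comm. Math. Phys. \textbf{393} (2022), 839--907.

\bibitem[So]{So} A. Soshnikov, \emph{Universality at the edge of the spectrum in Wigner random matrices}, Comm. Math. Phys. \textbf{207} (1999), 697--733.

\bibitem[TV]{TV} T. Tao and V. Vu, \emph{Random matrices: universality of local eigenvalue statistics}, Acta Math. \textbf{206} (2011), 127--204.

\bibitem[VP]{VP} R. Van Peski, \emph{Spectral distributions of periodic random matrix ensembles}, arXiv:1710.00240.

\end{thebibliography}

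\end{document}
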